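\documentclass[letterpaper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[DIV=12]{typearea}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Zp}{\mathbb{Z}_{\ge0}}
\newcommand{\Kw}{K_{\mathrm{walks}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{A short proof of the bulk limit for\\ noncolliding $q$-exchangeable random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
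\maketitle

\begin{abstract}
Petrov and Tikhonov showed that $m$ noncolliding $q$-exchangeable random walks form a determinantal point process. For $q=e^{-\gamma/m}$ and initial data consisting of finitely many densely packed clusters, they proved that the local statistics in the bulk are given by the incomplete beta kernel as $m\to\infty$. We give a short self-contained proof of both results.

The kernel comes directly from Lagrange interpolation. To find its limit, we integrate over a level curve of an explicit sum of three logarithms. The modulus of the main factor of the integrand is monotone along the arcs of this curve already for finite $m$, whatever the initial configuration. As a consequence, the bulk limit holds whenever the empirical measures of the initial data converge weakly.
\end{abstract}

\section{Introduction}

This paper is about a Markov chain $\Upsilon_m$ of $m$ noncolliding particles which drift towards an absorbing wall in $\Zp$. A single particle performs the $q$-exchangeable walk of Gnedin--Olshanski \cite{GO09}. The $m$-particle chain was introduced by Petrov \cite{Pet22}, and its trajectories are equivalent to volume-weighted lozenge tilings of a half-strip. Petrov--Tikhonov \cite{PT23} found a double contour integral for its correlation kernel. Their main asymptotic theorem identifies the local limit in the liquid region in terms of the incomplete beta kernel of Okounkov--Reshetikhin \cite{OR03}.

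\smallskip

The proof in \cite{PT23}, the only one known to us, has two stages. The first starts from the $q$-hypergeometric kernel for tilings of sawtooth polygons due to Petrov \cite{Pet14}, and takes it through a limit transition from \cite{Pet22}. The second approximates the integrand by $e^{m(S(w)-S(z))}$, where $S$ is a sum of dilogarithms. It counts the critical points of $S$ case by case, locates the steepest descent curves from the behavior of $S$ near $\mathbb{R}$, $0$, and $\infty$, and then modifies these curves near the real poles.

\smallskip

We replace both stages. The one-particle transition matrix preserves polynomials in $q^{-x}$ of degree less than $m$, so the kernel can be written through Lagrange interpolation. Two elementary recurrences turn this expression into a contour integral. No tilings or $q$-series summations are involved.

For the asymptotics, we do not approximate the main factor $\Phi_m(w)/\Phi_m(z)$ of the integrand. The poles of $\Phi_m$ lie in a real interval $(\alpha,\beta)$, and its zeros are real and lie outside this interval. We show that if $\zeta$ is a non-real critical point, this forces
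\begin{equation*}
	\frac{\Phi_m'(w)}{\Phi_m(w)}=R(w)\,G(w),\qquad
	R(w)=\frac{(w-\zeta)(w-\overline\zeta)}{w(w-\alpha)(w-\beta)},
\end{equation*}
where $\Im G<0$ in the upper half-plane. Hence $|\Phi_m|$ is monotone along any arc in the upper half-plane on which $R(w)\,dw$ is purely imaginary and nonzero. These arcs depend only on $\alpha,\beta,\zeta$, and the monotonicity persists all the way to the real line. This one identity gives the uniqueness of the critical point, the contours, and the estimate on them. It makes no use of clusters, so we also obtain the extension to general initial data anticipated in \cite[Section 2.6]{PT23}.

\smallskip

Several ingredients are borrowed. Proposition \ref{prop:EM} is a case of the Eynard--Mehta theorem \cite{EM98}, proved by the usual determinant manipulation (cf.\ Johansson \cite{Joh03}). Lagrange polynomials enter it as in the determinantal martingales of Katori \cite{Kat15}. Extracting the limit from the residue at $w=z$ is the method of Okounkov \cite{Oko02}, and our final change of variables is that of \cite{PT23}. For $q=1$, general boundary data were treated by Gorin \cite{Gor17} and Gorin--Petrov \cite{GP19}. In particular, \cite{Gor17} works with the pre-limit critical points, and counts them using the same separation of zeros from poles. Lemma \ref{lemma:factor} is an elementary case of the factorization of generalized Nevanlinna functions, see Dijksma--Langer--Luger--Shondin \cite{DLLS00}. We have not seen this factorization used to choose integration contours. None of the results just cited is assumed in the proofs below.

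\subsection*{Outline}

Section \ref{sec:results} defines the model and states the two theorems. We derive the kernel in Section \ref{sec:kernel} and find its limit in Section \ref{sec:asymptotics}.

\section{Model and main results}
\label{sec:results}

\subsection{Noncolliding $q$-exchangeable random walks}

Let $q\in(0,1)$, and write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ for $0\le k\le\infty$. The $q$-exchangeable walk on $\Zp$ has the transition matrix
\begin{equation*}
	P(x,y)=q^x\,\one_{y=x}+(1-q^x)\,\one_{y=x-1}.
\end{equation*}

\begin{definition}
The chain $\Upsilon_m$ on $\mathbb{W}_m=\{\vec x=(x_1>\dots>x_m\ge0)\}\subset\mathbb{Z}^m$ has the transition probabilities
\begin{equation}
	\label{eq:chain}
	\Upsilon_m(\vec x,\vec y)=q^{-\binom m2}\,\frac{h(\vec y)}{h(\vec x)}\prod_{i=1}^mP(x_i,y_i),
	\qquad h(\vec x)\coloneqq\prod_{i<j}(q^{-x_i}-q^{-x_j}).
\end{equation}
We denote its trajectory started from $\vec x$ by $\vec y(t)$, $t\in\Zp$.
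\end{definition}

\subsection{Determinantal kernel}

Set
\begin{equation*}
	f_{y,t}(w)\coloneqq\frac{q^{-y-t}\,w^t\,(q;q)_t}{(wq^{-y-t};q)_{t+1}},\qquad
	g_{y,t}(z)\coloneqq\frac{(zq^{1-y-t};q)_{t-1}}{z^t\,(q;q)_{t-1}},\qquad
	H(w)\coloneqq\frac{(w^{-1};q)_\infty}{\prod_{r=1}^m(1-q^{x_r}/w)},
\end{equation*}
with $t\ge0$ in $f$ and $t\ge1$ in $g$. The poles of $f_{y,t}$ are $q^y,\dots,q^{y+t}$, the zeros of $g_{y,t}$ are $q^{y+1},\dots,q^{y+t-1}$, and both functions vanish at infinity. The function $H$ is holomorphic away from $0$, and its zeros are the points $q^j$ with $j\in\Zp\setminus\{x_1,\dots,x_m\}$. All closed contours below are positively oriented.

\begin{theorem}[{\cite[Theorem 2.10]{PT23}}]
\label{thm:kernel}
For any $\vec x\in\mathbb{W}_m$, the random set $\{(y_j(t),t)\colon 1\le j\le m,\ t\ge0\}\subset\Zp^2$ is a determinantal point process. It has a correlation kernel which for $t_2\ge1$ equals
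\begin{equation}
	\label{eq:kernel}
	\begin{split}
	\Kw(y_1,t_1;y_2,t_2)&=\one_{t_1=t_2}\one_{y_1=y_2}
	-\one_{t_2>t_1}\one_{y_2+t_2>y_1+t_1}
	\frac{q^{(t_1-t_2)(y_1+t_1)}(q^{y_1-y_2+t_1-t_2+1};q)_{t_2-t_1-1}}{(q;q)_{t_2-t_1-1}}
	\\&\qquad
	-\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{f_{y_1,t_1}(w)\,g_{y_2,t_2}(z)}{w-z}\,\frac{H(w)}{H(z)}\,dw\,dz.
	\end{split}
\end{equation}
Both contours are circles centered at $0$, with $q^{y_2+t_2}<|z|<q^{y_2}$ and $|w|$ sufficiently small.
\end{theorem}

\subsection{Asymptotic results}

Let $\HH$ be the open upper half-plane. For $\omega\in\HH$ and $k,l\in\mathbb{Z}$, the \emph{incomplete beta kernel} is
\begin{equation*}
	\mathsf{B}_\omega(k,l)\coloneqq\frac1{2\pi\ii}\int_{\overline\omega}^{\omega}(1-u)^{k}u^{-l-1}\,du,
\end{equation*}
where the path meets $\mathbb{R}$ in $(0,1)$ if $k\ge0$, and in $(-\infty,0)$ if $k<0$.

Fix $\gamma>0$, let $q=e^{-\gamma/m}$, and assume that as $m\to\infty$,
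\begin{equation}
	\label{eq:initial}
	\frac1m\sum_{r=1}^m\delta_{x_r/m}\to\mu(s)\,ds\qquad\text{weakly},
\end{equation}
where $\mu$ is a probability density on $[0,\infty)$. Necessarily $\mu\le1$. For $w\in\HH$, define
\begin{equation*}
	F(w)\coloneqq\frac{w}{w-1}\exp\Bigl(-\int_0^\infty\frac{\gamma we^{\gamma s}}{we^{\gamma s}-1}\,\mu(s)\,ds\Bigr).
\end{equation*}

\begin{definition}
\label{def:liquid}
The \emph{liquid region} $\mathcal{D}$ consists of all $(\tau,\rho)\in\mathbb{R}_{>0}^2$ for which the equation
\begin{equation}
	\label{eq:slope}
	\omega\,F\Bigl(e^{-\gamma\rho}\,\frac{1-\omega}{1-e^{\gamma\tau}\omega}\Bigr)=e^{-\gamma(\tau+1)}
\end{equation}
has a root $\omega\in\HH$.
\end{definition}

\begin{theorem}
\label{thm:bulk}
Let $(\tau,\rho)\in\mathcal{D}$. Then the root $\omega\in\HH$ of \eqref{eq:slope} is unique. If integers $y,t$ depend on $m$ so that $y/m\to\rho$ and $t/m\to\tau$, then for all fixed $\Delta t,\Delta p\in\mathbb{Z}$,
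\begin{equation*}
	\lim_{m\to\infty}(-1)^{\Delta t}e^{\gamma(\tau+\rho)\Delta t}\,\Kw(y+\Delta p,t+\Delta t;y,t)
	=\one_{\Delta t=\Delta p=0}-\mathsf{B}_\omega(\Delta t,-\Delta p).
\end{equation*}
\end{theorem}

The prefactor cancels in determinants, so all local correlation functions converge as well.

Theorem \ref{thm:bulk} contains \cite[Theorem 2.12]{PT23}. There the particles form $L$ densely packed clusters, so that $\mu$ is the indicator of $\bigcup_{k=1}^L[a_k+C_k,a_{k+1}+C_k]$ with $0=a_1<\dots<a_{L+1}=1$ and $0<C_1<\dots<C_L$. In this case
\begin{equation}
	\label{eq:clusters}
	F(w)=\frac w{w-1}\prod_{k=1}^L\frac{we^{\gamma(a_k+C_k)}-1}{we^{\gamma(a_{k+1}+C_k)}-1},
\end{equation}
and Definition \ref{def:liquid} becomes \cite[Definition 5.3]{PT23}. We recover the description of $\mathcal{D}$ by its boundary curve in Section \ref{sub:boundary}.

\begin{remark}
The statement in the arXiv version of \cite{PT23} is printed with $\mathsf{B}_\omega(\Delta t,\Delta p)$. The sign of $\Delta p$ there is a misprint: the proof of Lemma 5.8 in that paper arrives, as we do, at the integrand $(1-u)^{\Delta t}u^{\Delta p-1}$.
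\end{remark}

\section{From Lagrange interpolation to the kernel}
\label{sec:kernel}

\subsection{The kernel in matrix form}

Let $\mathcal{V}$ be the space of functions on $\Zp$ which are polynomials in $q^{-x}$ of degree less than $m$. For a function $\psi$ on $\Zp$, let $\Pi\psi$ be the unique element of $\mathcal{V}$ which agrees with $\psi$ at $x_1,\dots,x_m$.

The matrix $P$ is lower triangular and invertible. It sends $q^{-kx}$ to $q^kq^{-kx}+(1-q^k)q^{-(k-1)x}$. Thus it preserves $\mathcal{V}$, and $\det P|_{\mathcal{V}}=q^{\binom m2}$.

\begin{proposition}
\label{prop:EM}
The trajectory of $\Upsilon_m$ is a determinantal point process with the kernel
\begin{equation}
	\label{eq:EM}
	(y_1,t_1;y_2,t_2)\mapsto\bigl(P^{-t_2}(\Pi-\one_{t_1>t_2})P^{t_1}\bigr)(y_2,y_1).
\end{equation}
\end{proposition}

\begin{proof}
By triangularity, we may restrict all matrices to a large finite initial segment of $\Zp$. Let $\ell_1,\dots,\ell_m\in\mathcal{V}$ be the Lagrange basis, so $\ell_j(x_i)=\one_{i=j}$. Let $\mathcal{L}$ be the matrix with columns $\ell_j$, and let $J$ be the matrix with rows $\delta_{x_i}$. Then $J\mathcal{L}=1$ and $\mathcal{L}J=\Pi$.

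Particles cannot swap in one step, so the product in \eqref{eq:chain} equals $\det[P(x_i,y_j)]$. Over $n$ steps, the other factors in \eqref{eq:chain} telescope to
\begin{equation*}
	q^{-n\binom m2}\,h(\vec y(n))/h(\vec x)=\det\bigl[(P^{-n}\ell_j)(y_i(n))\bigr].
\end{equation*}
Take a function $\phi(y,t)$, $0\le t\le n$, and regard $\phi$ and $\phi_t=\phi(\cdot,t)$ as diagonal matrices. The Cauchy--Binet formula gives
\begin{equation*}
	\mathbb{E}\prod_{t=0}^n\prod_{i=1}^m\bigl(1+\phi(y_i(t),t)\bigr)
	=\det\bigl(J(1+\phi_0)P(1+\phi_1)\cdots P(1+\phi_n)P^{-n}\mathcal{L}\bigr).
\end{equation*}
(For $n=1$ and $\phi=0$, this confirms that \eqref{eq:chain} is stochastic.) Introduce the block row $A=(JP^t)_t$, the block column $B=(P^{-s}\mathcal{L})_s$, and the block matrix $V=(\one_{s<t}P^{t-s})_{s,t}$. Note that $V\phi$ is nilpotent. Expanding the product, we see that the last determinant equals
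\begin{equation*}
	\det\bigl(1+A\phi(1-V\phi)^{-1}B\bigr)=\det\bigl(1+(1-V\phi)^{-1}BA\phi\bigr)=\det\bigl(1+(BA-V)\phi\bigr).
\end{equation*}
Comparing coefficients of the monomials in $\phi$, we find that the correlation functions are the principal minors of $BA-V$. The transpose of this matrix is \eqref{eq:EM}.
\end{proof}

\subsection{Residues}

Call a function $\Psi$ \emph{admissible} if it is holomorphic in $\mathbb{C}\setminus\{0\}$ apart from at most simple poles at $1,q,q^2,\dots$, and vanishes at infinity. Write $\widehat\Psi(x)\coloneqq\Res_{z=q^x}\Psi(z)$ for $x\in\Zp$.

Let $D$ be the diagonal matrix with entries
\begin{equation*}
	d(x)\coloneqq\Res_{z=q^x}\frac1{z\,(z^{-1};q)_\infty}=\frac1{(q;q)_\infty\prod_{k=1}^x(1-q^{-k})}.
\end{equation*}
Put $W_t\coloneqq-q^tDPD^{-1}$ and $M_t\coloneqq W_0W_1\cdots W_{t-1}$. Explicitly,
\begin{equation*}
	(W_t\psi)(x)=q^{x+t}\bigl(\psi(x-1)-\psi(x)\bigr),\qquad\psi(-1)\coloneqq0.
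\end{equation*}

\begin{lemma}
\label{lemma:residues}
For $x,y,t\ge0$ we have $\widehat f_{y,t}(x)=-M_t(x,y)$. For $y\ge0$, $t\ge1$, and any admissible $\Psi$,
\begin{equation}
	\label{eq:inverse}
	(M_t^{-1}\widehat\Psi)(y)=\frac1{2\pi\ii}\oint g_{y,t}(z)\,\Psi(z)\,dz,
\end{equation}
where the contour is a circle centered at $0$ with $q^{y+t}<|z|<q^y$.
\end{lemma}

\begin{proof}
We have
\begin{equation}
	\label{eq:recurrences}
	f_{y,t+1}=q^{y+t}(qf_{y+1,t}-f_{y,t}),\qquad g_{y,t}=q^{y+t}(g_{y-1,t+1}-g_{y,t+1}).
\end{equation}
Indeed, after cancelling common factors, both reduce to $q^{y+n}\bigl((1-zq^{-y})-(1-zq^{-y-n})\bigr)=z(1-q^n)$, with $n=t+1$ and $n=t$, respectively. The first recurrence matches $M_{t+1}=M_tW_t$, and $f_{y,0}(w)=1/(q^y-w)$. This proves the first claim.

Denote the right-hand side of \eqref{eq:inverse} by $I_t(y)$, allowing $y=-1$. It does not depend on the radius, because the zeros of $g_{y,t}$ cancel the poles of $\Psi$ in the annulus. We have $I_t(-1)=0$, since this circle can be sent to infinity. The second recurrence now reads $I_t=W_tI_{t+1}$. As $g_{y,1}(z)=1/z$, the residue theorem gives $W_0I_1=\widehat\Psi$. Hence $M_tI_t=\widehat\Psi$.
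\end{proof}

\subsection{Proof of Theorem \ref{thm:kernel}}

Define
\begin{equation}
	\label{eq:K_matrix}
	\Kw(y_1,t_1;y_2,t_2)\coloneqq\bigl(M_{t_2}^{-1}(D\Pi D^{-1}-\one_{t_1>t_2})M_{t_1}\bigr)(y_2,y_1).
\end{equation}
This is \eqref{eq:EM} multiplied by $c(y_2,t_2)/c(y_1,t_1)$, where $c(y,t)=(-1)^tq^{-\binom t2}d(y)$. So it is a correlation kernel of the same process.

Abbreviate $f=f_{y_1,t_1}$ and $g=g_{y_2,t_2}$. The nonzero poles of $fH$ are among the points $q^{x_r}$. Let
\begin{equation*}
	\chi(z)\coloneqq\sum_{r=1}^m\frac{\widehat f(x_r)\,H(q^{x_r})}{z-q^{x_r}}
\end{equation*}
be the sum of its principal parts there. Bringing this sum to a common denominator, we get
\begin{equation*}
	\frac{\chi(z)}{H(z)}=\frac{\theta(z^{-1})}{z\,(z^{-1};q)_\infty}
\end{equation*}
for a polynomial $\theta$ of degree less than $m$. Thus $\chi/H$ is admissible. Its residues $d(x)\theta(q^{-x})$ form an element of $D\mathcal{V}$, and they agree with $\widehat f$ at $x_1,\dots,x_m$. In other words, $\widehat{\chi/H}=D\Pi D^{-1}\widehat f$. Lemma \ref{lemma:residues} therefore turns \eqref{eq:K_matrix} into
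\begin{equation}
	\label{eq:single}
	\Kw(y_1,t_1;y_2,t_2)=\frac1{2\pi\ii}\oint g(z)\Bigl(\one_{t_1>t_2}\,f(z)-\frac{\chi(z)}{H(z)}\Bigr)dz,
	\qquad q^{y_2+t_2}<|z|<q^{y_2}.
\end{equation}

It remains to match \eqref{eq:single} with \eqref{eq:kernel}. Sending the small $w$ circle to infinity, we find
\begin{equation*}
	\frac1{2\pi\ii}\oint\frac{f(w)H(w)}{w-z}\,dw=\chi(z)-f(z)H(z).
\end{equation*}
So the last summand of \eqref{eq:kernel}, with its sign, is $\frac1{2\pi\ii}\oint g\,(f-\chi/H)\,dz$. Subtracting it from \eqref{eq:single} leaves
\begin{equation*}
	-\frac{\one_{t_1\le t_2}}{2\pi\ii}\oint fg\,dz=\one_{t_1\le t_2}\,(M_{t_2}^{-1}M_{t_1})(y_2,y_1).
\end{equation*}
For $t_1=t_2$ this is $\one_{y_1=y_2}$. For $n=t_2-t_1>0$ it is $q^{-nt_1}M_n^{-1}(y_2,y_1)$. Apply \eqref{eq:inverse} to $\Psi(z)=1/(z-q^{y_1})$ with the radius slightly above $q^{y_2+n}$, and take the residue outside the circle. The result is $-\one_{y_2+n>y_1}\,q^{-nt_1}g_{y_2,n}(q^{y_1})$, which is the second summand of \eqref{eq:kernel}. \qed

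\section{Asymptotic analysis}
\label{sec:asymptotics}

\subsection{Limit regime}
\label{sub:regime}

We work under the assumptions of Theorem \ref{thm:bulk}, with $f=f_{y+\Delta p,t+\Delta t}$ and $g=g_{y,t}$. Put
\begin{equation*}
	\alpha_m\coloneqq q^{y+t}\to\alpha\coloneqq e^{-\gamma(\tau+\rho)},\qquad
	\beta_m\coloneqq q^y\to\beta\coloneqq e^{-\gamma\rho},\qquad
	u(z)\coloneqq\frac{1-z/\beta}{1-z/\alpha}.
\end{equation*}
The map $u$ is an automorphism of $\HH$. It sends $(\alpha,\beta)$ onto $(-\infty,0)$, and $(-\infty,0)$ into $(0,1)$.

By the definitions and \eqref{eq:recurrences},
\begin{equation*}
	f_{y,t}\,g_{y,t}=\frac{\beta_m-\alpha_m}{(z-\alpha_m)(z-\beta_m)}\to\frac{u'}u,\qquad
	\frac{f_{y+1,t}}{f_{y,t}}=\frac{1-z/\beta_m}{q-z/\alpha_m}\to u,\qquad
	\frac{f_{y,t+1}}{f_{y,t}}\to-\alpha(1-u).
\end{equation*}
Bounded shifts of $y$ and $t$ do not affect these limits. Hence, locally uniformly in $\mathbb{C}\setminus\{0,\alpha,\beta\}$,
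\begin{equation}
	\label{eq:fg}
	fg\to(-\alpha)^{\Delta t}(1-u)^{\Delta t}u^{\Delta p-1}u'.
\end{equation}

The rest of the integrand will be expressed through
\begin{equation*}
	\Phi_m(w)\coloneqq\frac{H(w)}{w\,g(w)}=\mathrm{const}\cdot\prod_{j\ge0}(1-q^j/w)^{\epsilon_j},
	\qquad\epsilon_j\coloneqq\one_{j\notin\{x_1,\dots,x_m\}}-\one_{y<j<y+t}.
\end{equation*}
Its logarithmic derivative is
\begin{equation}
	\label{eq:logder}
	\frac{\Phi_m'(w)}{\Phi_m(w)}=\frac{N_m(w)}{(1-q)\,w},\qquad
	N_m(w)\coloneqq\int\frac{\nu_m(dv)}{w-v},\qquad
	\nu_m\coloneqq(1-q)\sum_{j\ge0}\epsilon_j\,q^j\,\delta_{q^j}.
\end{equation}
Let $\eta(v)\coloneqq1-\mu(-\gamma^{-1}\log v)$ on $(0,1)$, and $\eta\coloneqq0$ elsewhere. The signed measures $\nu_m$ have total variation at most $1$. By Riemann sums and \eqref{eq:initial}, they converge weakly to $\nu\coloneqq(\eta-\one_{(\alpha,\beta)})\,dv$. Thus $N_m(w)\to N(w)\coloneqq\int\nu(dv)/(w-v)$ locally uniformly in $\HH$.

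The substitution $v=e^{-\gamma s}$ gives
\begin{equation}
	\label{eq:expN}
	\exp\int_0^1\frac{\eta(v)\,dv}{w-v}=e^\gamma F(w),\qquad
	e^{N(w)}=e^\gamma F(w)\,\frac{w-\beta}{w-\alpha}=e^{\gamma(\tau+1)}\,u(w)F(w).
\end{equation}
The density of $\nu$ lies in $[-1,1]$, so $|\Im N|\le\pi$. Therefore, for $\zeta\in\HH$, the point $\omega=u(\zeta)$ solves \eqref{eq:slope} if and only if $N(\zeta)=0$.

\subsection{Critical points}

The measure $\nu$ is nonpositive on $(\alpha,\beta)$ and nonnegative elsewhere. It does not vanish identically on $(0,\alpha)$, because $\mu$ is integrable. Thus
\begin{equation}
	\label{eq:sign}
	(v-\alpha)(v-\beta)\,\nu(dv)\quad\text{is a nonzero nonnegative measure.}
\end{equation}
By the definition of $\epsilon_j$, the same is true of $\nu_m$ with $\alpha_m,\beta_m$. The next lemma uses only this property, so it applies to both $N$ and $N_m$.

\begin{lemma}
\label{lemma:factor}
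If $N(\zeta)=0$ for some $\zeta\in\HH$, then
\begin{equation*}
	N(w)=\frac{(w-\zeta)(w-\overline\zeta)}{(w-\alpha)(w-\beta)}\,G(w),\qquad
	G(w)\coloneqq\int\frac{(v-\alpha)(v-\beta)}{|v-\zeta|^2}\,\frac{\nu(dv)}{w-v},
\end{equation*}
and $\Im G<0$ on $\HH$. In particular, $\zeta$ is the only zero of $N$ in $\HH$.
\end{lemma}

\begin{proof}
Let $Q(v)=\frac{(v-\alpha)(v-\beta)}{(v-\zeta)(v-\overline\zeta)}$. As a function of $v$, the quotient $\frac{Q(w)-Q(v)}{w-v}$ is a linear combination of $\frac1{\zeta-v}$ and $\frac1{\overline\zeta-v}$. Its integral against $\nu$ vanishes, since $N(\zeta)=N(\overline\zeta)=0$. This says that $QN=G$. The sign of $\Im G$ follows from \eqref{eq:sign}.
\end{proof}

Since $(\tau,\rho)\in\mathcal{D}$, such a zero $\zeta$ exists, and the lemma proves that $\omega=u(\zeta)$ is unique. By Hurwitz's theorem, $N_m$ has a zero $\zeta_m\to\zeta$ for large $m$. The corresponding functions $G_m$ converge to $G$ locally uniformly in $\HH$, because $\nu_m\to\nu$.

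\subsection{The contours}

For any $0<\alpha<\beta$ and $\zeta\in\HH$, put
\begin{equation*}
	R(w)\coloneqq\frac{(w-\zeta)(w-\overline\zeta)}{w(w-\alpha)(w-\beta)}
	=\frac{c_0}{w}-\frac{c_\alpha}{w-\alpha}+\frac{c_\beta}{w-\beta}.
\end{equation*}
Here $c_0,c_\alpha,c_\beta>0$ and $c_0-c_\alpha+c_\beta=1$. A primitive of $R$ in the upper half-plane is
\begin{equation*}
	T(w)\coloneqq c_0\log w-c_\alpha\log(w-\alpha)+c_\beta\log(w-\beta),
\end{equation*}
with all arguments in $[0,\pi]$.

\begin{lemma}
\label{lemma:contours}
Four smooth arcs of the level set $\{\Re T=\Re T(\zeta)\}$ leave $\zeta$ at right angles and run to $\mathbb{R}$ without meeting again. One ends in each of the intervals $(-\infty,0)$, $(0,\alpha)$, $(\alpha,\beta)$, $(\beta,\infty)$. As we move away from $\zeta$, the function $\Im T$ increases along the first and third arcs, and decreases along the other two. The arcs depend smoothly on $(\alpha,\beta,\zeta)$.
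\end{lemma}

\begin{proof}
The function $\Re T$ tends to $-\infty$ at $0$ and $\beta$, and to $+\infty$ at $\alpha$ and $\infty$. So the level set is compact and avoids $0,\alpha,\beta$. Since $R$ is real and nonzero on the four intervals, the level set has exactly one point in each.

Near $\zeta$ we can write $T=T(\zeta)+\ii\xi^2$ in a conformal coordinate $\xi$. The four half-axes of $\xi$ start four arcs on which $T(w(\sigma))=T(\zeta)\pm\ii\sigma$, $\sigma\ge0$, with alternating signs. Continue them as solutions of $w'=\pm\ii/R(w)$. They stay in the compact level set. They cannot come back to $\zeta$, the only zero of $R$ in $\overline\HH$, because $|T-T(\zeta)|=\sigma$. As $\Im T$ is bounded, they reach $\mathbb{R}$ at a finite $\sigma$. They do so transversally, since $R$ is real there. Both $\xi$ and the differential equation depend smoothly on the parameters, and hence so do the arcs.

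Away from $\zeta$, arcs with opposite signs are disjoint because $\Im T$ separates them, and arcs with the same sign are disjoint by uniqueness for the differential equation. So the arcs end at the four real points of the level set, in the same cyclic order in which they leave $\zeta$. Thus the signs alternate along $\mathbb{R}$. Finally, $\Im T$ equals $\pi c_\beta>0$ on $(\alpha,\beta)$ and $0$ on $(\beta,\infty)$, so the third arc has the plus sign.
\end{proof}

Apply the lemma to $(\alpha_m,\beta_m,\zeta_m)$, and write $R_m$ for the corresponding function $R$. Let $\Gamma_z$ be the closed contour formed by the first and third arcs and their complex conjugates. Let $\Gamma_w$ be formed in the same way by the second and fourth arcs. These contours cross only at $\zeta_m$ and $\overline\zeta_m$. The contour $\Gamma_w$ encloses $[\alpha_m,\beta_m]$ but not $0$. The part of $\Gamma_z$ inside $\Gamma_w$ goes from $\overline\zeta_m$ to $\zeta_m$ through $(\alpha_m,\beta_m)$, and the rest of $\Gamma_z$ returns through $(-\infty,0)$.

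As $m\to\infty$, the arcs converge smoothly to those for $(\alpha,\beta,\zeta)$. In particular, they have bounded lengths and stay away from $0,\alpha,\beta$.

\subsection{Contour deformation and convergence to the incomplete beta kernel}

The integrand in \eqref{eq:single} is holomorphic outside $[0,\alpha_m]\cup[\beta_m,1]$, so we may replace the circle by $\Gamma_z$. For large $m$, all poles of $f$ lie inside $\Gamma_w$, and the residue theorem gives
\begin{equation*}
	\frac1{2\pi\ii}\oint_{\Gamma_w}\frac{f(w)H(w)}{w-z}\,dw=\one_{z\text{ inside }\Gamma_w}\,f(z)H(z)-\chi(z).
\end{equation*}
Use this to eliminate $\chi$ from \eqref{eq:single}, and substitute $H(w)=wg(w)\Phi_m(w)$. We get
\begin{equation}
	\label{eq:deformed}
	\begin{split}
	\Kw(y+\Delta p,t+\Delta t;y,t)&=\frac1{2\pi\ii}\oint_{\Gamma_z}\bigl(\one_{\Delta t>0}-\one_{z\text{ inside }\Gamma_w}\bigr)f(z)g(z)\,dz
	\\&\qquad+\frac1{(2\pi\ii)^2}\oint_{\Gamma_z}\oint_{\Gamma_w}\frac{w\,f(w)g(w)}{z\,(w-z)}\,\frac{\Phi_m(w)}{\Phi_m(z)}\,dw\,dz.
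	\end{split}
\end{equation}

\begin{lemma}
\label{lemma:double}
The double integral in \eqref{eq:deformed} is $O(m^{-1/2})$.
\end{lemma}

\begin{proof}
Below, $m$ is large and $c$ denotes positive constants independent of $m$. Parametrize the four arcs by the arc length $s$ from $\zeta_m$, and give conjugate points the same value of $s$. By Lemma \ref{lemma:contours}, in $\HH$ we have $R_m(w)\,dw=\pm\ii|R_m|\,ds$, with the plus sign on $\Gamma_z$ and the minus sign on $\Gamma_w$. By \eqref{eq:logder} and Lemma \ref{lemma:factor}, $\Phi_m'/\Phi_m=R_mG_m/(1-q)$ with $\Im G_m<0$. Therefore,
\begin{equation}
	\label{eq:monotone}
	\frac{d}{ds}\log|\Phi_m|=\pm\frac{|R_m|\,|\Im G_m|}{1-q}.
\end{equation}
So $|\Phi_m|$ increases with $s$ on $\Gamma_z$ and decreases on $\Gamma_w$, all the way to the real line. By symmetry, the same holds in the lower half-plane.

We have $R'(\zeta)\ne0$, $\Im G(\zeta)\ne0$, and $1-q\le\gamma/m$. Hence the absolute value of \eqref{eq:monotone} is at least $cms$ for $s\le c$. Together with the monotonicity and the bounded lengths of the arcs, this gives
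\begin{equation*}
	|\Phi_m(w)/\Phi_m(z)|\le e^{-cm(s_w^2+s_z^2)}\qquad\text{for all }w\in\Gamma_w,\ z\in\Gamma_z,
\end{equation*}
where $s_w,s_z$ are the parameters of $w,z$. The limiting contours meet only at $\zeta,\overline\zeta$, and at right angles, so $|w-z|\ge c(s_w+s_z)$. The factor $wf(w)g(w)/z$ is bounded by \eqref{eq:fg}. Thus, up to a constant factor, the double integral is bounded by
\begin{equation*}
	\int_0^\infty\!\!\int_0^\infty\frac{e^{-cm(s_w^2+s_z^2)}}{s_w+s_z}\,ds_w\,ds_z=O(m^{-1/2}).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bulk}]
The prefactor in the theorem is $(-\alpha)^{-\Delta t}$. Multiply \eqref{eq:deformed} by it, apply Lemma \ref{lemma:double} and \eqref{eq:fg}, and pass to the variable $u=u(z)$. The limit is
\begin{equation*}
	-\frac1{2\pi\ii}\int_{\overline\omega}^{\omega}(1-u)^{\Delta t}u^{\Delta p-1}\,du.
\end{equation*}
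For $\Delta t>0$, the path comes from the part of $\Gamma_z$ outside $\Gamma_w$, traversed backwards, so it crosses $(0,1)$. For $\Delta t\le0$, it comes from the part inside $\Gamma_w$, so it crosses $(-\infty,0)$. If $\Delta t\ne0$, the limit is therefore $-\mathsf{B}_\omega(\Delta t,-\Delta p)$. If $\Delta t=0$, we move the path across $u=0$, which adds the residue $\one_{\Delta p=0}$.
\end{proof}

\subsection{The frozen boundary}
\label{sub:boundary}

Both theorems are now proved. For comparison with \cite[Section 2.6]{PT23}, we check that for cluster data our region $\mathcal{D}$ is bounded by the curve given there. We parametrize the liquid region by the critical point, as Duse--Metcalfe \cite{DM15} do for $q=1$.

\begin{proposition}
For $F$ as in \eqref{eq:clusters}, the set $\mathcal{D}$ is a simply connected domain bounded by the curve
\begin{equation}
	\label{eq:boundary}
	e^{\gamma\tau}=\frac{(wF(w))'-e^{-\gamma}}{wF'(w)-F(w)+e^\gamma F(w)^2},\qquad
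	e^{\gamma\rho}=\frac{e^\gamma F'(w)}{e^\gamma(wF(w))'-1},\qquad w\in\mathbb{R}\cup\{\infty\}.
\end{equation}
\end{proposition}

\begin{proof}
We use $(\alpha,\beta)$ as coordinates on $\mathcal{D}$, so that $\tau=\infty$ corresponds to $\alpha=0$. Put $E=e^\gamma F$. By \eqref{eq:expN}, $\Im E<0$ on $\HH$. So for each $w\in\HH$, the equation
\begin{equation}
	\label{eq:linear}
	E(w)(w-\beta)=w-\alpha
\end{equation}
has a unique real solution $(\alpha,\beta)$, and $\alpha<\beta$. As in Section \ref{sub:regime}, the measure $\nu=(\eta-\one_{(\alpha,\beta)})\,dv$ satisfies $N(w)=0$. Equivalently, $|w-v|^{-2}\nu(dv)$ annihilates $1$ and $v$. Also $\nu\ne0$, since $\eta$ is not the indicator of an interval. Thus $\nu$ changes sign at least twice, which forces $0<\alpha<\beta<1$. By Lemma \ref{lemma:factor} and Hurwitz's theorem, $\mathcal{D}$ is open and $w\mapsto(\alpha,\beta)$ is a homeomorphism of $\HH$ onto $\mathcal{D}$.

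Since $\Im E<0$ on $\HH$, we have $E(w)=1+\sum_ke_k/(w-v_k)$ with $e_k>0$ and $v_k\in\mathbb{R}$. The imaginary part of \eqref{eq:linear} shows that $\beta$ is the average of the $v_k$ with weights $e_k|w-v_k|^{-2}$. Likewise, $\alpha$ is an average of the poles of $1/E$. Hence the homeomorphism extends continuously to $\mathbb{R}\cup\{\infty\}$, and maps this set onto $\partial\mathcal{D}$. In this limit the roots $w,\overline w$ of \eqref{eq:linear} merge. Solving \eqref{eq:linear} together with its derivative in $w$ gives \eqref{eq:boundary}.
\end{proof}

\end{document}
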